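\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Maxwell--Schr\"odinger system]{A power-saving Morawetz estimate and outgoing radiation for large solutions of the Maxwell--Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

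\begin{abstract}
We study the three-dimensional Maxwell--Schr\"odinger system for finite-energy data of any size, without symmetry or decay assumptions. We prove that the space-time integral of $|u|^4$ over any time interval of length $T$ is $O(T^\alpha)$, for an absolute constant $\alpha<1$. We deduce that the electromagnetic field always has a weak scattering state. The system has no boost symmetry and its stress tensor is indefinite. We overcome this with a virial multiplier that is adapted to the solution and built from the invariant density of a planar elliptic operator.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Maxwell--Schr\"odinger system in three space dimensions. In the Coulomb gauge, the Cauchy problem reads
\begin{equation}\label{MS}
\begin{cases}
i\partial_t u=-D_jD_ju+\phi u,\\
(\partial_t^2-\Delta)A=\PP J,\qquad \dv A=0,\\
(u,A,\partial_tA)(0)\in H^1\times H^1\times L^2.
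\end{cases}
\end{equation}
Here $u:\R\times\R^3\to\C$, $A:\R\times\R^3\to\R^3$, $\PP$ is the projection onto divergence-free fields, and
\[
D=\nabla-iA,\qquad \rho=|u|^2,\qquad J=2\Im(\bar uDu),\qquad \phi=(-\Delta)^{-1}\rho .
\]
The fields $E=-\partial_tA-\nabla\phi$ and $B=\curl A$ solve Maxwell's equations with sources $\rho$ and $J$. The flow preserves the \emph{charge} and the \emph{energy},
\[
M=\int_{\R^3}|u|^2\,dx,\qquad \En=\int_{\R^3}|Du|^2+\tfrac12|E|^2+\tfrac12|B|^2\,dx .
\]
Bejenaru and Tataru \cite{BT} showed that \eqref{MS} is globally well-posed. By a \emph{solution} we always mean theirs.

The Schr\"odinger equation is Galilean invariant and Maxwell's equations are Lorentz invariant, but the coupled system is neither. In particular, charge can travel faster than light, and at such speeds the magnetic attraction of parallel currents exceeds their electric repulsion. It is therefore not evident how long a large solution can remain concentrated.

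Our main result bounds this time polynomially.

\begin{theorem}\label{T1}
Every solution of \eqref{MS} satisfies
\begin{equation}\label{main}
\int_I\int_{\R^3}|u(t,x)|^4\,dx\,dt\le C(M,\En)\,|I|^{1-\frac1{500}}
\end{equation}
for every bounded interval $I\subset\R$.
\end{theorem}

The gain of a power allows us to construct the outgoing radiation. Let $\HH$ be the Hilbert space of pairs of divergence-free $L^2$ vector fields, and let $W(t)$ be the free Maxwell group on $\HH$. Write $F=(-\partial_tA,B)\in\HH$ for the transverse part of the electromagnetic field.

\begin{theorem}\label{T2}
For every solution of \eqref{MS} there are $F_\pm\in\HH$ such that
\[
W(-t)F(t)\rightharpoonup F_\pm\quad\text{weakly in $\HH$ as }t\to\pm\infty .
\]
Moreover, for $\Phi\in\HH\cap C_c^\infty$ and $\pm t\geq1$,
\[
|\langle W(-t)F(t)-F_\pm,\Phi\rangle|\le C(M,\En,\Phi)\,|t|^{-\frac1{18000}}.
\]
\end{theorem}

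\begin{remark}
By \eqref{main}, an interval on which $\|u(t)\|_{L^4}^4\geq\varepsilon$ has length $O(\varepsilon^{-500})$. Also, $\|u(t)\|_{L^4}^4\le t^{-1/1000}$ for all $t\geq1$ outside a set that meets $[1,T]$ in measure $O(T^{1-1/1000})$. We have not tried to optimize the exponents. We do not prove that $\|u(t)\|_{L^4}\to0$ along the exceptional times, nor that the convergence in Theorem~\ref{T2} is strong.
\end{remark}

Global weak solutions of \eqref{MS} were constructed in \cite{GNS}, and global smooth solutions in \cite{NW}. The scattering theory of Tsutsumi \cite{Ts}, Shimomura \cite{Sh}, and Ginibre and Velo \cite{GV} produces solutions with prescribed behavior at infinity, and does not address arbitrary initial data. Travelling waves exist when the term $\phi u$ is omitted \cite{PS}. The interaction Morawetz estimate of \cite{CKSTT} bounds the left side of \eqref{main} for the defocusing nonlinear Schr\"odinger equation, and it was extended to certain prescribed, decaying magnetic fields in \cite{CCL}. That argument uses the proportionality of the momentum density and the current, which fails here because the field carries momentum. We know of no published decay rate, or construction of the radiation field, for general finite-energy solutions of \eqref{MS}.

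Our approach is to integrate the stress tensor over the time interval. The resulting tensor $S$ on $\R^3$ has $L^1$ norm $O(|I|)$, while its divergence has $L^1$ norm $O(1)$. If $S$ were nonnegative, Serre's compensated integrability \cite{Se} would bound the kinetic energy transverse to the path of any concentration of charge. However, the Maxwell stress is indefinite, and only its trace on each plane is nonnegative. On the other hand, equipartition of energy makes $S$ almost nonnegative away from the thin set swept out by concentrations of charge. The main step, Proposition~\ref{P:coercive}, shows that these two facts force local averages of $S$ to be almost nonnegative everywhere. It uses a monotone virial multiplier that is conformal on the thin set, and it loses only powers of the parameters.

Virial identities transverse to the motion were used in the absence of boost symmetry by Pausader \cite{Pa}; see also \cite{IKN}. Proposition~\ref{P:coercive} is related to the qualitative results of \cite{Al,DR} on the singular part of divergence-free measures. Invariant densities and periodic correctors are standard in homogenization \cite{BLP}. The proof of Theorem~\ref{T2} uses a sublinear Morawetz bound to compensate for a nonintegrable $|t|^{-1}$ decay rate, a technique found in \cite{ADM}.

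\section{Preliminaries}

The notation $X\lesssim Y$ means $X\le CY$. In statements about a solution, $C$ may depend on upper bounds for $M$ and $\En$; elsewhere it is absolute. Repeated indices are summed. The divergence of a matrix field is taken row by row, and inequalities between symmetric matrices are meant in the sense of quadratic forms. For a symmetric $3\times3$ matrix $S$ and a unit vector $n$, we write
\[
\tr_nS=\tr S-n\cdot Sn
\]
for the trace of $S$ on the plane orthogonal to $n$.

We fix a smooth radial function $\eta$ on $\R^3$ that has integral one, is positive on the open unit ball, and vanishes elsewhere. We set $\eta_L(x)=L^{-3}\eta(x/L)$.

Ladyzhenskaya's inequality on the planes orthogonal to $n$, combined with the fundamental theorem of calculus in the direction $n$, gives the following.

\begin{lemma}[Anisotropic Sobolev inequality]\label{L:Sobolev}
For $f\in H^1(\R^3)$ and any unit vector $n$,
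\[
\|f\|_{L^4}^4\lesssim\|f\|_{L^2}\|n\cdot\nabla f\|_{L^2}\|n\times\nabla f\|_{L^2}^2 .
\]
\end{lemma}

\subsection{Global theory; conservation laws}

We use the following result of \cite{BT}. Data in $H^2\times H^2\times H^1$ lead to unique global solutions that are continuous in that space; we call these \emph{regular}. Data in $H^1\times H^1\times L^2$ lead to global solutions that are limits of regular solutions in $H^1\times H^1\times L^2$, locally uniformly in time.

We have $\|\nabla A\|_{L^2}=\|B\|_{L^2}$ and $\|E\|_{L^2}^2=\|\partial_tA\|_{L^2}^2+\|\nabla\phi\|_{L^2}^2$. Together with Sobolev embedding and the diamagnetic inequality $|e\cdot\nabla|u||\le|e\cdot Du|$, this gives
\begin{equation}\label{bounds}
\|u\|_{H^1}+\|A\|_{L^6}+\|\phi\|_{L^6}+\|\nabla_{t,x}A\|_{L^2}+\|\nabla\phi\|_{L^2}+\|J\|_{L^1}\lesssim1
\end{equation}
for all times.

Regular solutions obey $\partial_t\rho+\dv J=0$ and the two momentum laws
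\begin{align}
\tfrac12\partial_tJ+\dv\bigl[2\Re(\overline{Du}\otimes Du)\bigr]&=\tfrac12\nabla\Delta\rho+\rho E+J\times B,\label{mom1}\\
\partial_t(E\times B)+\dv\Sigma(E,B)&=-\rho E-J\times B,\label{mom2}
\end{align}
where
\[
\Sigma(E,B)=\tfrac12(|E|^2+|B|^2)\Id-E\otimes E-B\otimes B .
\]
The identity \eqref{mom2} holds for any solution of Maxwell's equations with the corresponding sources. Observe that
\begin{equation}\label{trace}
\tr_n\Sigma(E,B)=(n\cdot E)^2+(n\cdot B)^2\geq0 .
\end{equation}

Conservation of charge limits the region in which $u$ can concentrate.

\begin{lemma}[Concentration set]\label{L:cubes}
Let $u$ be regular, $1\le L\le T$ and $0<\mu\le1$. There is a union $K$ of $O(\frac{T}{L\mu})$ closed cubes of side $L$ such that
\[
\sup_{0\le t\le T}\int_{\R^3\setminus K}|u|^3+|u|^4\,dx\lesssim\mu^{\frac12}.
\]
\end{lemma}

\begin{proof}
Tile $\R^3$ by cubes $Q$ of side $L$. Choose smooth $\chi_Q$ with $1_Q\le\chi_Q\le1_{2Q}$ and $|\nabla\chi_Q|\lesssim L^{-1}$. By the continuity equation,
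\[
\sum_Q\sup_{0\le t\le T}\int_Q\rho\,dx\le\sum_Q\Bigl[\int\chi_Q\rho(0)\,dx+\int_0^T\!\!\int|\nabla\chi_Q||J|\,dx\,dt\Bigr]\lesssim\tfrac TL .
\]
Let $K$ be the union of the cubes for which the supremum exceeds $\mu$. On any other cube, H\"older's inequality, Sobolev embedding and \eqref{bounds} give
\[
\int_Q|u|^3+|u|^4\,dx\le\|u\|_{L^2(Q)}^{\frac32}\|u\|_{L^6(Q)}^{\frac32}+\|u\|_{L^2(Q)}\|u\|_{L^6(Q)}^3\lesssim\mu^{\frac12}\|u\|_{H^1(Q)}^2 .
\]
Summing over these cubes finishes the proof.
\end{proof}

\subsection{Two planar lemmas}

The first lemma is the two-dimensional case of Serre's inequality \cite{Se}. We include a short proof.

\begin{lemma}[Compensated integrability]\label{L:Serre}
Let $s\geq0$ be a smooth, integrable field of symmetric $2\times2$ matrices on $\R^2$. Then
\[
\int_{\R^2}\det s\,dx\lesssim\|\dv s\|_{L^1}^2 .
\]
\end{lemma}

\begin{proof}
A cutoff at radius $R$ increases $\|\dv s\|_{L^1}$ by $O(R^{-1}\|s\|_{L^1})$, so we may assume that $s$ has compact support. Put $f=\dv s$. Let $p_1,q_1$ be the primitives of $s_{11},f_1$ in $x_2$, and let $p_2,q_2$ be the primitives of $s_{22},f_2$ in $x_1$, all taken from $-\infty$. Then
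\[
\partial_1p_1=q_1-s_{12},\qquad\partial_2p_2=q_2-s_{12}.
\]
Since $s_{11}\geq0$ and $\partial_1\int s_{11}\,dx_2=\int f_1\,dx_2$, we have $0\le p_1\le\|f\|_{L^1}$. The same holds for $p_2$. Integration by parts gives
\[
\int\det s=-\int(p_1f_2+q_1s_{12})=-\int(p_1f_2+p_2f_1+q_1q_2).
\]
Finally, $|q_1|\le\int|f|\,dx_2$ and $|q_2|\le\int|f|\,dx_1$, so $\int|q_1q_2|\le\|f\|_{L^1}^2$.
\end{proof}

The second lemma constructs our multiplier. Let $\T^2=\R^2/\mathbb Z^2$.

\begin{lemma}[Multiplier]\label{L:multiplier}
Let $0<\delta\le\frac14$, and let $b\in C^\infty(\T^2)$ satisfy
\[
\delta\le b\le1,\qquad\int_{\T^2}(b-\delta)\le2\delta^4 .
\]
Then there are a smooth function $g\geq0$ with $\int_{\T^2}g=1$, a constant $0\le\beta\le3\delta$, and a smooth field $Y:\T^2\to\R^2$ such that
\begin{equation}\label{Y}
\partial_1Y_1=bg-\beta,\quad\partial_2Y_2=g-1,\quad\partial_1Y_2+\partial_2Y_1=0,\quad\|Y\|_{L^\infty}\lesssim\delta .
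\end{equation}
\end{lemma}

\begin{proof}
The operator $\mathcal L=\partial_1^2+b\partial_2^2$ is elliptic on $\T^2$, and by the strong maximum principle its kernel consists of the constants. By the Fredholm alternative, the solutions of
\begin{equation}\label{adjoint}
\partial_1^2g+\partial_2^2(bg)=0
\end{equation}
are the multiples of one smooth real function $g\not\equiv0$, and $\mathcal Lw=f$ is solvable whenever $\int fg=0$. If $g$ changed sign, we could take $f>0$, which is impossible at a maximum of $w$. We may therefore normalize $g\geq0$ and $\int g=1$.

Set $\beta=\int bg$ and solve $\Delta v=(bg-\beta)-(g-1)$ on $\T^2$. By \eqref{adjoint}, the function $\partial_1^2v-bg$ is harmonic, hence constant. Thus
\[
\partial_1^2v=bg-\beta,\qquad\partial_2^2v=1-g,
\]
and $Y=(\partial_1v,-\partial_2v)$ satisfies the three identities in \eqref{Y}.

Next,
\[
\int bg(g-1)=-\int\partial_1^2v\,\partial_2^2v=-\int(\partial_1\partial_2v)^2\le0 .
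\]
Using $\int g=1$ and $g\geq0$, we obtain
\[
\int b(g-1)^2\le\int b(1-g)=\int(b-\delta)(1-g)\le2\delta^4 .
\]
In particular $\beta\le\int b\le3\delta$. We also get $\|g-1\|_{L^2}\lesssim\delta^{3/2}$ and
\[
\|bg-\beta\|_{L^2}\le\|bg-\delta\|_{L^2}\le\|b(g-1)\|_{L^2}+\|b-\delta\|_{L^2}\lesssim\delta^2 .
\]
Therefore $\|Y\|_{L^4}\lesssim\|\Delta v\|_{L^2}\lesssim\delta^{3/2}$.

To bound $Y$ pointwise, regard it as a periodic field on $\R^2$. The symmetric part of $\nabla Y$ is at least $-\Id$, so
\[
(Y(z)-Y(x))\cdot(z-x)\geq-|z-x|^2 .
\]
Write $Y(x)=|Y(x)|\omega$ with $|\omega|=1$. For $z$ in the disc of radius $\delta$ about $x+2\delta\omega$, the last inequality gives $|Y(x)|\le3|Y(z)|+9\delta$. Averaging over this disc, we find $|Y(x)|\lesssim\delta^{-1/2}\|Y\|_{L^4}+\delta\lesssim\delta$.
\end{proof}

\section{Virial/Morawetz estimate}

We begin with a coercivity statement that does not refer to \eqref{MS}. Only the area of the projections of the exceptional set enters, and nothing is assumed about its shape.

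\begin{proposition}\label{P:coercive}
Let $0<\delta\le\frac14$ and $r>0$. Let $S$ be a smooth field of symmetric $3\times3$ matrices on $\R^3$, let $h\geq0$ be integrable, and let $\Omega\subset\R^3$ be compact. Assume that
\begin{itemize}
\item[(i)] $\tr_nS\geq0$ on $\R^3$ for every unit vector $n$;
\item[(ii)] $S\geq-h\,\Id$ outside $\Omega$;
\item[(iii)] the orthogonal projection of $\Omega$ onto any plane has area at most $\delta^4r^2$.
\end{itemize}
Then $\eta_r*S\geq-N\,\Id$ on $\R^3$, where
\[
N(y)=Cr^{-3}\int_{|x-y|\le r}\delta|S|+\delta r|\dv S|+\delta^{-4}h\,dx
\]
and $C$ is an absolute constant.
\end{proposition}

\begin{proof}
After a translation, a rotation and a dilation, it suffices to bound $\int\chi S_{22}\,dx$ from below, where $r=\frac14$ and $\chi(x)=\eta(4x)/\|\eta\|_{L^\infty}$. Let $\mathcal B$ be the ball $|x|\le\frac14$. Define a smooth $2\times2$ matrix field by
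\[
s_{jk}(x_1,x_2)=\int_\R\chi S_{jk}\,dx_3,\qquad j,k\in\{1,2\}.
\]
It is supported in a disc of radius $\frac14$, so we may regard it as a field on $\T^2$. By (i), $s_{11}+s_{22}\geq0$. Since $\int\partial_3(\chi S_{j3})\,dx_3=0$, we also have
\begin{equation}\label{divs}
\|s\|_{L^1}+\|\dv s\|_{L^1}\lesssim\int_{\mathcal B}|S|+|\dv S|\,dx .
\end{equation}

Fix $\theta>\delta^{-4}\int_{\mathcal B}h$, and consider the compact set $Z=\{s_{22}\le-\theta\}$. At a point of $Z$ outside the projection of $\Omega$, assumption (ii) gives $\int\chi h\,dx_3\geq\theta$. By (iii) and Chebyshev's inequality, $|Z|\le\frac1{16}\delta^4+\delta^4$. Hence we can choose $b$ as in Lemma~\ref{L:multiplier} with $b=1$ on $Z$. Then, at every point of $\T^2$,
\begin{equation}\label{pointwise}
bs_{11}+s_{22}=b(s_{11}+s_{22})+(1-b)s_{22}\geq-\theta .
\end{equation}

Let $g,\beta,Y$ be given by Lemma~\ref{L:multiplier}. As $s$ is symmetric, \eqref{Y} yields
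\[
g(bs_{11}+s_{22})=s_{22}+\beta s_{11}+s_{jk}\partial_kY_j .
\]
We multiply \eqref{pointwise} by $g$ and integrate by parts to get
\[
\int_{\R^3}\chi S_{22}=\int_{\T^2}s_{22}\geq-\theta-\beta\|s\|_{L^1}-\|Y\|_{L^\infty}\|\dv s\|_{L^1}.
\]
Now use $\beta+\|Y\|_{L^\infty}\lesssim\delta$ and \eqref{divs}, and let $\theta$ decrease to $\delta^{-4}\int_{\mathcal B}h$.
\end{proof}

We return to \eqref{MS}. By approximation and time translation, it is enough to prove Theorem~\ref{T1} for a regular solution and $I=[0,T]$. In view of \eqref{bounds}, we may take $T$ large depending on $M$ and $\En$. Set
\begin{equation}\label{parameters}
\delta=T^{-\frac1{125}},\qquad\lambda=T^{\frac23},\qquad\ell=\delta^{-5}\lambda,\qquad r=\delta T,
\end{equation}
so that $2\lambda\le\ell\le r/2$.

Equipartition is ineffective for very long waves, so we remove them from the field. Write $f^\sharp=f-\eta_\lambda*f$, and define
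\begin{equation}\label{S}
S=\eta_\ell*\int_0^T2\Re(\overline{Du}\otimes Du)+\Sigma(E^\sharp,B^\sharp)\,dt .
\end{equation}
By \eqref{trace}, for every unit vector $n$,
\begin{equation}\label{traceS}
\tr_nS\geq2\,\eta_\ell*\int_0^T|n\times Du|^2\,dt\geq0 .
\end{equation}

\begin{lemma}\label{L:S}
The tensor \eqref{S} satisfies
\[
\|S\|_{L^1}\lesssim T\qquad\text{and}\qquad\|\dv S\|_{L^1}\lesssim1 .
\]
Moreover, assumptions (ii) and (iii) of Proposition~\ref{P:coercive} hold for some $\Omega$ and some $h$ with $\|h\|_{L^1}\lesssim\delta^5T$.
\end{lemma}

\begin{proof}
The first bound follows from conservation of energy. The pair $(E^\sharp,B^\sharp)$ solves Maxwell's equations with sources $\rho^\sharp,J^\sharp$. Adding the corresponding version of \eqref{mom2} to \eqref{mom1} gives
\[
\dv S=\eta_\ell*\Bigl(-\bigl[\tfrac12J+E^\sharp\times B^\sharp\bigr]_0^T+\int_0^T\tfrac12\nabla\Delta\rho+f\,dt\Bigr),
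\]
where
\[
f=\rho\,(\eta_\lambda*E)+(\eta_\lambda*\rho)E^\sharp+J\times(\eta_\lambda*B)+(\eta_\lambda*J)\times B^\sharp .
\]
Convolution with $\eta_\lambda$ maps $L^2\to L^\infty$ and $L^1\to L^2$ with norm $O(\lambda^{-3/2})$. Hence $\|f\|_{L^1}\lesssim T^{-1}$, and $\|\dv S\|_{L^1}\lesssim1+T\ell^{-3}\lesssim1$.

Next, apply Lemma~\ref{L:cubes} with $L=\ell$ and $\mu=\delta^{30}$ to obtain a set $K$. Let $K_1$ and $\Omega$ be its closed neighborhoods of radius $\ell$ and $2\ell$, respectively. Any planar projection of $\Omega$ has area
\[
O(T\ell\delta^{-30})=O(T^{-\frac13}\delta^{-41})\cdot\delta^4r^2 .
\]
Since $\frac{41}{125}<\frac13$, assumption (iii) holds for large $T$.

It remains to verify (ii). Put $a=A^\sharp$. Then
\[
E^\sharp=-\partial_ta-\nabla\phi^\sharp,\quad B^\sharp=\curl a,\quad\dv a=0,\quad\|a\|_{L^2}\le\lambda\|\nabla A\|_{L^2}\lesssim\lambda .
\]
Define the symmetric matrices
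\[
G_{jk}=\partial_ta_j\partial_ta_k-\nabla a_j\cdot\nabla a_k,\qquad H_{jk}=\partial_ja_l\partial_la_k+\partial_ka_l\partial_la_j .
\]
We have $|B^\sharp|^2=|\nabla a|^2-\frac12\tr H$ and
\[
|B^\sharp|^2\Id_{jk}-B_j^\sharp B_k^\sharp=(\partial_ja_l-\partial_la_j)(\partial_ka_l-\partial_la_k).
\]
Expanding the last product leads to
\begin{equation}\label{equi}
\Sigma(\partial_ta,B^\sharp)_{jk}=\partial_ja\cdot\partial_ka-G_{jk}-H_{jk}+\bigl(\tfrac12\tr G+\tfrac14\tr H\bigr)\Id_{jk}.
\end{equation}
The first matrix on the right is nonnegative. For the others, the equations for $a$ give
\begin{align*}
G_{jk}&=\partial_t(a_j\partial_ta_k)-\dv(a_j\nabla a_k)-a_j(\PP J^\sharp)_k,\\
H_{jk}&=\partial_l(a_k\partial_ja_l+a_j\partial_ka_l).
\end{align*}
Thus the integrand in \eqref{S} is a nonnegative matrix plus $R_1+R_2$, where $R_1$ collects the exact derivatives above and
\[
|R_2|\lesssim|a||\PP J^\sharp|+|\nabla\phi^\sharp|\bigl(|\partial_ta|+|\nabla\phi^\sharp|\bigr).
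\]
At a point outside $\Omega$, convolution with $\eta_\ell$ does not involve values on $K_1$. So (ii) holds with
\[
h=\Bigl|\eta_\ell*\int_0^TR_1\,dt\Bigr|+\eta_\ell*\int_0^T1_{\R^3\setminus K_1}|R_2|\,dt .
\]

Since $\||a||\nabla_{t,x}a|\|_{L^1}\lesssim\lambda$, the first term of $h$ has $L^1$ norm $O(\lambda+T\lambda/\ell)=O(\delta^5T)$.

For the second term, we split $\rho$ and $J$ into their restrictions to $K$ and to its complement. By Lemma~\ref{L:cubes},
\[
\|\rho\|_{L^{6/5}(\R^3\setminus K)}+\|J\|_{L^{6/5}(\R^3\setminus K)}\lesssim\|u\|_{L^3(\R^3\setminus K)}\lesssim\delta^5 .
\]
To these parts we apply the bounds $\PP:L^{6/5}\to L^{6/5}$ and $\nabla\Delta^{-1}:L^{6/5}\to L^2$. The functions $(1_K\rho)^\sharp$ and $(1_KJ)^\sharp$ are bounded in $L^1$, and their supports lie at distance at least $\ell/2$ from $\R^3\setminus K_1$. Away from the origin, the kernels of $\PP$ and $\nabla\Delta^{-1}$ are $O(|x|^{-3})$ and $O(|x|^{-2})$. Their norms in $L^{6/5}$ and $L^2$, respectively, over $|x|\geq\ell/2$ are $O(\ell^{-1/2})$. Altogether,
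\[
\|\PP J^\sharp\|_{L^{6/5}(\R^3\setminus K_1)}+\|\nabla\phi^\sharp\|_{L^2(\R^3\setminus K_1)}\lesssim\delta^5+\ell^{-\frac12}\lesssim\delta^5 .
\]
H\"older's inequality and \eqref{bounds} now give $\|R_2\|_{L^1(\R^3\setminus K_1)}\lesssim\delta^5$ for $0\le t\le T$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{traceS} and Lemma~\ref{L:S}, we may apply Proposition~\ref{P:coercive}. The resulting function $N\geq0$ obeys $\|N\|_{L^1}\lesssim\delta T=r$. Therefore the smooth, integrable tensor
\[
\tilde S=\eta_r*(\eta_r*S+N\,\Id)
\]
satisfies
\begin{equation}\label{tildeS}
\tilde S\geq0\qquad\text{and}\qquad\|\dv\tilde S\|_{L^1}\lesssim1+r^{-1}\|N\|_{L^1}\lesssim1 .
\end{equation}
Let $0\le\sigma_1\le\sigma_2\le\sigma_3$ be its eigenvalues.

Apply Lemma~\ref{L:cubes} again, this time with $L=r$ and $\mu=\delta^{1/2}$, and call the resulting set $K'$. Then
\begin{equation}\label{outside}
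\int_0^T\int_{\R^3\setminus K'}|u|^4\,dx\,dt\lesssim\delta^{\frac14}T .
\end{equation}
Let $U$ be the $r$-neighborhood of $K'$. Each planar projection of $U$ has area $O(Tr\delta^{-1/2})=O(\delta^{1/2}T^2)$. We will bound $\int_U\sigma_2$ from above and from below.

For the upper bound, let $\tilde S^{(j)}$ be the $2\times2$ matrix obtained from $\tilde S$ by deleting row and column $j$. Then
\[
\sigma_2^2\le\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3=\sum_{j=1}^3\det\tilde S^{(j)} .
\]
Fix $j$ and put $s=\int_\R\tilde S^{(j)}\,dx_j$. By \eqref{tildeS}, this smooth planar field is nonnegative and $\|\dv s\|_{L^1}\lesssim1$. So $\int\det s\lesssim1$ by Lemma~\ref{L:Serre}. On nonnegative $2\times2$ matrices, $\det^{1/2}$ is concave and homogeneous of degree one, whence
\[
\int_\R(\det\tilde S^{(j)})^{\frac12}\,dx_j\le(\det s)^{\frac12}.
\]
We integrate this over the projection of $U$, use Cauchy--Schwarz, and sum in $j$. The result is
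\begin{equation}\label{upper}
\int_U\sigma_2\,dy\lesssim\delta^{\frac14}T .
\end{equation}

For the lower bound, fix $y$ and let $n$ be a unit eigenvector of $\tilde S(y)$ for $\sigma_3(y)$. Since $\ell\le r/2$, we have $\eta_r*\eta_r*\eta_\ell\gtrsim r^{-3}$ on the ball of radius $r$. Thus \eqref{traceS} implies
\[
2\sigma_2(y)\geq\tr_n\tilde S(y)\gtrsim r^{-3}\int_0^T\int_{|x-y|\le r}|n\times Du|^2\,dx\,dt .
\]
Now apply Lemma~\ref{L:Sobolev} to $|u|$ times a smooth cutoff to this ball. By the diamagnetic inequality and \eqref{bounds},
\[
\int_{|x-y|\le r/2}|u|^4\,dx\lesssim\int_{|x-y|\le r}|n\times Du|^2+r^{-2}\rho\,dx .
\]
Consequently,
\[
r^{-3}\int_0^T\int_{|x-y|\le r/2}|u|^4\,dx\,dt\lesssim\sigma_2(y)+r^{-5}\int_0^T\int_{|x-y|\le r}\rho\,dx\,dt .
\]
Integrating over $y\in U$ and using \eqref{upper}, we arrive at
\[
\int_0^T\int_{K'}|u|^4\,dx\,dt\lesssim\delta^{\frac14}T+r^{-2}T\lesssim\delta^{\frac14}T .
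\]
As $\delta^{1/4}=T^{-1/500}$, this and \eqref{outside} prove \eqref{main}.
\end{proof}

\section{Weak scattering of the field}

A free electromagnetic wave with smooth, compactly supported data has size $O(|t|^{-1})$ and lives in a shell around the light cone. Its interaction with the current is therefore integrable in time, provided that the charge in the shell decays like a power on average. Theorem~\ref{T1} supplies this decay, because it makes $u$ nearly free on most intervals of a small polynomial length.

\begin{lemma}\label{L:shell}
For $R\geq1$, let $\Gamma_t=\{x:||x|-t|\le R\}$. Every solution of \eqref{MS} obeys
\[
\int_T^{2T}\int_{\Gamma_t}|u|^2\,dx\,dt\le C(M,\En,R)\,T^{1-\frac1{9000}}\qquad\text{for }T\geq1 .
\]
\end{lemma}

\begin{proof}
We allow constants to depend on $R$, and we may assume that $T$ is large. Since $\|u\|_{L^3}\lesssim\|u\|_{L^4}^{2/3}$, Theorem~\ref{T1} and H\"older's inequality give
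\begin{equation}\label{L3}
\int_T^{2T}\|u\|_{L^3}\,dt\lesssim T^{1-\frac1{3000}}.
\end{equation}
Divide $[T,2T]$ into intervals of a common length $\tau\sim T^{1/4500}$. Let $I=[t_0,t_0+\tau]$ be one of them, and set $v(t)=e^{i(t-t_0)\Delta}u(t_0)$.

We first compare $u$ with $v$. We have
\[
(i\partial_t+\Delta)u=2i\dv(Au)+|A|^2u+\phi u,
\]
and by \eqref{bounds},
\[
\|Au\|_{L^2}+\||A|^2u\|_{L^{3/2}}+\|\phi u\|_{L^2}\lesssim\|u\|_{L^3}.
\]
So the right side of the equation is $O(\|u\|_{L^3})$ in $H^{-1}$. The Duhamel formula then shows that, for $t\in I$,
\begin{equation}\label{compare}
\|u-v\|_{L^2}^2\le\|u-v\|_{H^1}\|u-v\|_{H^{-1}}\lesssim\int_I\|u\|_{L^3}\,dt' .
\end{equation}

We next claim that
\begin{equation}\label{free}
\int_I\int_{\Gamma_t}|v|^2\,dx\,dt\lesssim\tau^{\frac12}.
\end{equation}
Take a smooth partition of unity $\sum_Q\chi_Q^2=1$ adapted to cubes of side $T^{1/2}$, and let $v_Q(t)=e^{i(t-t_0)\Delta}(\chi_Qu(t_0))$. Since
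\[
(i\partial_t+\Delta)(\chi_Qv)=2\nabla\chi_Q\cdot\nabla v+v\Delta\chi_Q,
\]
we have
\begin{equation}\label{commutator}
\sum_Q\|\chi_Qv(t)-v_Q(t)\|_{L^2}^2\lesssim\tau^2T^{-1}\qquad\text{for }t\in I .
\end{equation}
Suppose that the support of $\chi_Q$ meets $\Gamma_t$ at a point $x_Q$ for some $t\in I$, and put $n=x_Q/|x_Q|$. As $|x_Q|\sim T$, we have $0\le|x|-n\cdot x\lesssim1$ on this support. Hence, for every $t\in I$, its intersection with $\Gamma_t$ lies in a slab $\Pi_t=\{|n\cdot x-t|\le C\}$. The one-dimensional dispersive estimate in the direction $n$, together with unitarity in the other two directions, gives
\[
\|1_{\Pi_t}e^{i(t-t')\Delta}1_{\Pi_{t'}}\|_{L^2\to L^2}\lesssim|t-t'|^{-\frac12}.
\]
By duality and Schur's test,
\[
\int_I\|v_Q(t)\|_{L^2(\Pi_t)}^2\,dt\lesssim\tau^{\frac12}\|\chi_Qu(t_0)\|_{L^2}^2 .
\]
Summing over these $Q$, and using \eqref{commutator} and $\tau^3\le T$, we obtain \eqref{free}.

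Finally, we sum \eqref{compare} and \eqref{free} over the $T/\tau$ intervals and use \eqref{L3}:
\[
\int_T^{2T}\int_{\Gamma_t}|u|^2\,dx\,dt\lesssim\tau T^{1-\frac1{3000}}+\tau^{-\frac12}T\lesssim T^{1-\frac1{9000}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The system is invariant under $(u,A)(t)\mapsto(\bar u,-A)(-t)$, so we treat only positive times. Let $\Phi\in\HH\cap C_c^\infty$ be supported in $|x|\le R$, and allow constants to depend on $\Phi$. Denote by $\Psi(t)$ the electric component of $W(t)\Phi$. By Kirchhoff's formula,
\[
|\Psi(t,x)|\lesssim t^{-1}1_{\Gamma_t}(x)\qquad\text{for }t\geq1 .
\]
The field $F$ solves the Maxwell evolution equations with source $(-\PP J,0)$. As $W(t)$ is unitary and $\dv\Psi=0$,
\[
\tfrac{d}{dt}\langle W(-t)F(t),\Phi\rangle=-\int J\cdot\Psi\,dx .
\]
Using $|J|\le2|u||Du|$, Cauchy--Schwarz and Lemma~\ref{L:shell}, we find that for $T\geq1$,
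\[
\int_T^{2T}\Bigl|\int J\cdot\Psi\,dx\Bigr|\,dt\lesssim T^{-\frac12}\Bigl(\int_T^{2T}\int_{\Gamma_t}|u|^2\,dx\,dt\Bigr)^{\frac12}\lesssim T^{-\frac1{18000}}.
\]
Summing over dyadic intervals shows that $\langle W(-t)F(t),\Phi\rangle$ converges at the stated rate. The family $W(-t)F(t)$ is bounded in $\HH$, and $\HH\cap C_c^\infty$ is dense in $\HH$. Hence the weak limit $F_+$ exists.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G. Alberti, \emph{Rank one property for derivatives of functions with bounded variation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{123} (1993), 239--274.

\bibitem{ADM} A. K. Arora, B. Dodson, and J. Murphy, \emph{Scattering below the ground state for the 2$d$ radial nonlinear Schr\"odinger equation}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1653--1663.

\bibitem{BT} I. Bejenaru and D. Tataru, \emph{Global wellposedness in the energy space for the Maxwell--Schr\"odinger system}, Comm. Math. Phys. \textbf{288} (2009), 145--198.

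\bibitem{BLP} A. Bensoussan, J.-L. Lions, and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, Amsterdam, 1978.

\bibitem{CCL} J. Colliander, M. Czubak, and J. Lee, \emph{Interaction Morawetz estimate for the magnetic Schr\"odinger equation and applications}, Adv. Differential Equations \textbf{19} (2014), 805--832.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. \textbf{57} (2004), 987--1014.

\bibitem{DR} G. De Philippis and F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. (2) \textbf{184} (2016), 1017--1039.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Long range scattering and modified wave operators for the Maxwell--Schr\"odinger system II. The general case}, Ann. Henri Poincar\'e \textbf{8} (2007), 917--994.

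\bibitem{GNS} Y. Guo, K. Nakamitsu, and W. Strauss, \emph{Global finite-energy solutions of the Maxwell--Schr\"odinger system}, Comm. Math. Phys. \textbf{170} (1995), 181--196.

\bibitem{IKN} T. Inui, K. Komada, and K. Nishimura, \emph{Scattering of non-radial solutions for the fourth-order Schr\"odinger equation with $\dot H^{1/2}$-critical and supercritical nonlinearity}, arXiv:2610.05802.

\bibitem{NW} M. Nakamura and T. Wada, \emph{Global existence and uniqueness of solutions to the Maxwell--Schr\"odinger equations}, Comm. Math. Phys. \textbf{276} (2007), 315--339.

\bibitem{Pa} B. Pausader, \emph{Scattering for the defocusing beam equation in low dimensions}, Indiana Univ. Math. J. \textbf{59} (2010), 791--822.

\bibitem{PS} K. Petersen and J. P. Solovej, \emph{Existence of travelling wave solutions to the Maxwell--Pauli and Maxwell--Schr\"odinger equations}, preprint, 2014.

\bibitem{Se} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{35} (2018), 1209--1234.

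\bibitem{Sh} A. Shimomura, \emph{Modified wave operators for Maxwell--Schr\"odinger equations in three space dimensions}, Ann. Henri Poincar\'e \textbf{4} (2003), 661--683.

\bibitem{Ts} Y. Tsutsumi, \emph{Global existence and asymptotic behavior of solutions for the Maxwell--Schr\"odinger equations in three space dimensions}, Comm. Math. Phys. \textbf{151} (1993), 543--576.

\end{thebibliography}

\end{document}
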